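\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\EXB}{\overline{XB}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\tm}{\widetilde{m}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\title{Integral and Two-Term Relations of the Tutte Symmetric Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Crew and Spirkl described the kernel of the Tutte symmetric function $XB$ using multigraphs and coefficients in $\mathbb{C}[t]$. We determine it on simple graphs with integer coefficients. It is spanned by relabellings, their three-vertex relation, and one relation on six vertices. Omitting the last relation gives the kernel of the extended Tutte symmetric function. Our theorem holds relative to any permutation group on the vertices, so it also gives generators for all modular relations.

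We show that this description is optimal even for differences of two graphs. Neither relation can be omitted, six cannot be lowered to five, and linear combinations cannot be replaced by graph-to-graph moves that change a bounded number of edges. The main tool turns any linear dependence into a pair of graphs with equal $XB$. It settles a problem of Merino and Noble for simple graphs, and it disproves both directions of a conjecture of Kirillov, Nenashev, Shapiro and Vaintrob on the loopy polynomial.
\end{abstract}

\section{Introduction}

Stanley's \emph{Tutte symmetric function} $XB_G$ \cite{stanley2} enumerates the vertex colorings of a graph $G$ by the sizes of their color classes and their number of monochromatic edges. It specializes to the Tutte polynomial and to the chromatic symmetric function $X_G$ \cite{stanley}, and it is equivalent to the $U$-polynomial \cite{noble} and to the polychromate \cite{bry,sarm}. Counting the monochromatic edges of each color separately gives the \emph{extended Tutte symmetric function} $\EXB_G$ of Merino and Noble \cite{merino}, which is equivalent to the extended $U$-polynomial.

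One way to study which graphs these functions fail to distinguish is to find all of their linear relations. Penaguiao \cite{raul} showed that the kernel of $X$ is spanned by relabellings and the triangle relation of \cite{guay,ore}, and this was extended in \cite{multi} to graphs with a partitioned vertex set. Crew and Spirkl \cite[Theorem 12]{cs} proved that over $\mathbb{C}[t]$ the kernel of $XB$ on multigraphs is spanned by relabellings and three local relations. These remove a loop, remove a double edge, and rearrange the edges on three vertices. An equality $XB_G=XB_H$ between simple graphs is thus explained by a computation that may pass through multigraphs and use polynomial coefficients. This leaves open which relations are needed if we keep to simple graphs and numerical coefficients, and whether linear combinations can be avoided altogether.

The first question is tied to a problem of Merino and Noble \cite{merino}, who asked for loopless graphs with equal $XB$ and different $\EXB$. Kirillov, Nenashev, Shapiro and Vaintrob \cite{loopy} recently found such a pair with multiple edges. For simple graphs they conjectured that $XB$ has the same distinguishing power as their \emph{loopy polynomial}, another invariant determined by $\EXB$, and they verified this through eleven vertices.

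In this paper we answer both questions. Section 2 fixes notation. In Section 3 we characterize the linear combinations that vanish inside every larger graph with a prescribed symmetry, and we deduce that every linear dependence produces pairs of graphs with equal $XB$. In Section 4 we prove our main result, Theorem \ref{thm:main}. Over $\mathbb{Z}$, the kernel of $XB$ on simple graphs is spanned by relabellings, the three-vertex relation $\ell_{os+}$ of \cite{cs}, and the six-vertex relation $\ell_{move}$ of Figure \ref{fig:move}. The first two of these span the kernel of $\EXB$. The theorem of Crew and Spirkl follows as a corollary.

In Section 5 we show that none of this can be simplified, even if we only wish to explain equalities $XB_G=XB_H$. We give simple graphs on $24$ vertices, and bipartite graphs of arbitrarily large girth, with equal $XB$ and different $\EXB$. It follows that both relations are needed, and that relations on at most five vertices do not suffice. We also prove that for every $s$ there are graphs with equal $XB$ that cannot be joined by moves that preserve $XB$, or even just $X$, and change at most $s$ edges at a time. Finally, in Section 6 we show that on simple graphs neither $XB$ nor the loopy polynomial determines the other.

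\begin{figure}[hbt]
\begin{center}
\begin{tikzpicture}[scale=1.1, v/.style={fill=black,circle,inner sep=2pt}]
\foreach \x/\a/\b/\c in {0/1/2/3, 1.8/4/5/6, 5/1/2/3, 6.8/4/5/6}{
  \node[v,label=above:{\a}] at (\x+0.5,0.866){};
  \node[v,label=below:{\b}] at (\x,0){};
  \node[v,label=below:{\c}] at (\x+1,0){};
  \draw[thick] (\x,0)--(\x+0.5,0.866)--(\x+1,0);
}
\draw[thick] (0,0)--(1,0);
\draw[thick] (6.8,0)--(7.8,0);
\node at (3.9,0.4){$-$};
\end{tikzpicture}
\end{center}
\caption{The relation $\ell_{move}$. Each line stands for the difference ``edge minus nonedge''.}
\label{fig:move}
\end{figure}

\section{Background}

\subsection{Fundamentals of Graphs and Colorings}

Graphs are finite, and may have loops and multiple edges unless they are called simple. We write $[n]=\{1,\dots,n\}$, and $\Sym_n$ and $\Alt_n$ for the symmetric and alternating groups. Throughout, $\KK$ is any subring of $\mathbb{C}$, for instance $\mathbb{Z}$.

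A \emph{coloring} of a set $V$ is a map $\kappa$ from $V$ to the positive integers, and $x^\kappa=\prod_{v\in V}x_{\kappa(v)}$. For a coloring of $V(G)$, let $e_c(\kappa)$ be the number of edges with both ends colored $c$. Then
\begin{equation}\label{eq:def}
\EXB_G=\sum_\kappa x^\kappa\prod_c(1+t_c)^{e_c(\kappa)}.
\end{equation}
Setting every $t_c=t$ gives $XB_G$, and then setting $t=-1$ gives $X_G$. Grouping colorings by their color classes, we have
$$
XB_G=\sum_{\pi}(1+t)^{e(\pi)}\,\tm_{\lambda(\pi)}.
$$
Here $\pi$ ranges over the set partitions of $V(G)$, $e(\pi)$ counts the edges inside blocks, $\lambda(\pi)$ lists the block sizes, and the $\tm_\lambda$ are the augmented monomial symmetric functions. This formula shows that $XB_G$ determines the Tutte symmetric function of the complement of a simple graph $G$. It also shows that for $r\ge2$ the coefficient of $\tm_{(r,1,\dots,1)}$ in $X_G$ counts the stable sets of size $r$.

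It is convenient to use finitely many colors. A \emph{model} consists of a number $m$ of colors and values of $x_c,t_c$ for $c\in[m]$ in a field $\FF\supseteq\mathbb{C}$. We write $Z(G)$ for the sum \eqref{eq:def} over colorings $V(G)\to[m]$, and extend $Z$ linearly. We use three kinds of model, each over a field of rational functions:
\begin{itemize}
\item In an \emph{extended} model, the $x_c$ and $t_c$ are independent indeterminates.
\item In an \emph{ordinary} model, every $t_c=t$, and $t$ and the $x_c$ are independent indeterminates.
\item In a \emph{loopy} model, the $t_c$ are independent indeterminates and $x_c=(1+t_c)/t_c$.
\end{itemize}
A linear combination of graphs lies in $Ker(XB)$ exactly when $Z$ vanishes on it in every ordinary model. The same holds for $\EXB$ and extended models.

\subsection{Graphs with Terminals}

Let $T$ be a finite nonempty set. A \emph{$T$-graph} is a graph whose vertex set contains $T$, and the elements of $T$ are its \emph{terminals}. For $T$-graphs $R$ and $A$, we form $R*A$ from their disjoint union by identifying corresponding terminals and keeping all edges. Given a model and $\kappa:T\to[m]$, put
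$$
A(\kappa)=\sum_{\kappa'}\ \prod_{v\notin T}x_{\kappa'(v)}\prod_c(1+t_c)^{e_c(\kappa')},
$$
where $\kappa'$ ranges over the extensions of $\kappa$ to $V(A)$. We extend both operations linearly in $A$. Then
\begin{equation}\label{eq:glue}
Z(R*A)=\sum_{\kappa:T\to[m]}x^\kappa R(\kappa)A(\kappa).
\end{equation}
Expanding the powers of $1+t_c$, as in \cite{stanley2,merino}, gives
\begin{equation}\label{eq:subset}
A(\kappa)=\sum_{S\subseteq E(A)}\ \sum_{\kappa'}\ \prod_{v\notin T}x_{\kappa'(v)}\prod_{uv\in S}t_{\kappa'(u)},
\end{equation}
where now $\kappa'$ must also be constant on each component of $(V(A),S)$.

Suppose there is a single terminal, colored $c$, and write $z_c=x_ct_c$. If the component of the terminal in $(V(A),S)$ has $i$ vertices and $j$ edges, then $S$ contributes $x_c^{i-1}t_c^j$ times a factor independent of $c$. We will use two cases of this:
\begin{itemize}
\item A path with $j$ edges, whose terminal is one of its ends, gives a monic polynomial of degree $j$ in $z_c$.
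\item A cycle of length $g$ gives $t_cz_c^{g-1}$ plus a polynomial of degree at most $g-1$ in $z_c$.
\end{itemize}
In both cases the coefficients of the polynomial do not depend on $c$.

\section{Characterizing the Modular Relations under a Symmetry Group}

Crew and Spirkl call a linear combination a modular relation if it stays in the kernel when an arbitrary graph is glued to it. The constructions of pairs with equal invariants in \cite{tutte,bry,ore,acsz} instead require the rest of the graph to have some symmetry. The following definition covers both situations.

\begin{definition}
Let $\Gamma$ be a group of permutations of $T$. A \emph{$\Gamma$-frame} is a $T$-graph $R$ such that every element of $\Gamma$ extends to an automorphism of $R$. A linear combination $L$ of $T$-graphs is a \emph{$\Gamma$-modular relation for $XB$} if $R*L\in Ker(XB)$ for every $\Gamma$-frame $R$, and likewise for $\EXB$. In a given model, we write
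$$
L^\Gamma(\kappa)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}L(\kappa\circ\gamma).
$$
\end{definition}

The next theorem extends \cite[Theorem 4]{cs}, which treats the trivial group. Its proof uses interpolation over glued copies, a standard device for partition functions (see \cite{lovasz}).

\begin{theorem}\label{thm:char}
Let $L$ be a linear combination of $T$-graphs.
\begin{enumerate}
\item[(a)] In any model, if $L^\Gamma=0$, then $Z(R*L)=0$ for every $\Gamma$-frame $R$.
\item[(b)] In an ordinary or extended model, if $L^\Gamma\ne0$, then $Z(R*L)\ne0$ for some connected simple $\Gamma$-frame $R$ in which $T$ is a stable set.
\end{enumerate}
\end{theorem}

\begin{proof}
For a $\Gamma$-frame $R$, the quantity $x^\kappa R(\kappa)$ is unchanged when $\kappa$ is replaced by $\kappa\circ\gamma$. Averaging \eqref{eq:glue} over $\Gamma$ gives
\begin{equation}\label{eq:avg}
Z(R*L)=\sum_\kappa x^\kappa R(\kappa)L^\Gamma(\kappa),
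\end{equation}
which proves (a).

For (b), let $T=[n]$. For $v\in T$ put $U_v=\{v\}\cup\{(v,i):1\le i\le 2^n\}$, and let $U$ be the union of these sets. The group acts on $U$ by $\gamma(v,i)=(\gamma v,i)$. Let $W=\{(v,i):v\in T,\ i\le 2^v\}$. For $r,s\ge1$, build $R_{r,s}$ from the edgeless graph on $U$ by adding
\begin{itemize}
\item for each $v\in T$, $r$ new vertices with neighborhood $U_v$, and
\item for each $\gamma\in\Gamma$, $s$ new vertices with neighborhood $\gamma W$.
\end{itemize}
This is a connected simple $\Gamma$-frame in which $T$ is stable. We suppose that $Z(R_{r,s}*L)=0$ for all $r,s$, and show that $L^\Gamma=0$.

For $\omega:U\to[m]$ and $Y\subseteq U$, define
$$
f_Y(\omega)=\sum_c x_c(1+t_c)^{|Y\cap\omega^{-1}(c)|},\qquad
P(\omega)=\prod_{v\in T}f_{U_v}(\omega),\qquad
Q(\omega)=\prod_{\gamma\in\Gamma}f_{\gamma W}(\omega).
$$
Summing over the colors of the added vertices, we get
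$$
0=Z(R_{r,s}*L)=\sum_\omega x^\omega L(\omega|_T)\,P(\omega)^rQ(\omega)^s .
$$
The values of $P$ and $Q$ are nonzero. By the Vandermonde determinant, applied once in $r$ and once in $s$, the sum of $x^\omega L(\omega|_T)$ over each level set of the pair $(P,Q)$ is zero.

Given $\kappa:T\to[m]$, let $\widehat\kappa$ give all of $U_v$ the color $\kappa(v)$. We claim that the level set of $\widehat\kappa$ is $\{\widehat{\kappa\circ\gamma}:\gamma\in\Gamma\}$. These colorings clearly lie in it. Conversely, let $\omega$ lie in it. Each $f_Y(\omega)$ is a linear form in $x_1,\dots,x_m$. If two such forms with the same $|Y|$ are proportional, then their exponent vectors differ by a constant vector and have the same sum, so they are equal. By unique factorization, $P(\omega)=P(\widehat\kappa)$ therefore forces every $U_v$ to be monochromatic under $\omega$. In the same way, $Q(\omega)=Q(\widehat\kappa)$ gives some $\gamma\in\Gamma$ with $f_W(\omega)=f_{\gamma W}(\widehat\kappa)$, that is,
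$$
\sum_{v:\ \omega(v)=c}2^v=\sum_{v:\ \kappa(\gamma v)=c}2^v\qquad\text{for every color }c.
$$
Hence $\omega|_T=\kappa\circ\gamma$, proving the claim. Since $x^\omega$ is constant on this level set, $L^\Gamma(\kappa)=0$.
\end{proof}

Suppose that all graphs in $L$ have vertex set $T=[n]$. Then $L^{\Sym_n}(\kappa)$ is the coefficient of $x^\kappa$ in $Z(L)$, divided by a multinomial coefficient. So \emph{the $\Sym_n$-modular relations are exactly the elements of the kernel}. At the other extreme, the trivial group gives the modular relations of \cite{cs}.

A difference of two distinct simple graphs on $[n]$ is never a modular relation \cite[Corollary 7]{cs}. For suitable groups, however, two-term relations are plentiful.

\begin{definition}\label{def:slots}
Let $A_1,\dots,A_k$ be $T_0$-graphs with $k\ge2$, and let $\Gamma_0$ be a group of permutations of $T_0$. Put $T=T_0\times[k]$, and call $T_0\times\{j\}$ the \emph{$j$th slot}. Let $\Gamma=\Gamma_0\wr\Alt_k$ be the group generated by the even permutations of the slots and a copy of $\Gamma_0$ in each slot. The $T$-graph $A^+$ is the disjoint union of the $A_j$, with the terminals of $A_j$ in slot $j$. The $T$-graph $A^-$ is the same with $A_1$ and $A_2$ exchanged.
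\end{definition}

\begin{cor}\label{cor:det}
In any model, and for every $\Gamma$-frame $R$,
\begin{equation}\label{eq:det}
Z(R*A^+)-Z(R*A^-)=\frac2{k!}\sum_\kappa x^\kappa R(\kappa)\det\Big(A_i^{\Gamma_0}(\kappa_j)\Big)_{i,j=1}^k,
\end{equation}
where $\kappa_j$ is the restriction of $\kappa$ to slot $j$. If the functions $A_1^{\Gamma_0},\dots,A_k^{\Gamma_0}$ are linearly dependent over $\FF$, then this difference is zero for every $R$. If they are independent and the model is ordinary or extended, then it is nonzero for some connected simple $R$ in which $T$ is stable.
\end{cor}

\begin{proof}
We have $(A^+)^\Gamma(\kappa)=\frac2{k!}\sum_{\sigma\in\Alt_k}\prod_iA_i^{\Gamma_0}(\kappa_{\sigma(i)})$, and $(A^-)^\Gamma(\kappa)$ is the same sum over the odd permutations. Now \eqref{eq:det} follows from \eqref{eq:avg}. The $k$ functions are dependent exactly when all of these determinants vanish, so Theorem \ref{thm:char} gives the rest.
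\end{proof}

For example, let the $A_i$ have vertex set $[n]$ and take $\Gamma_0=\Sym_n$. Then $XB_{A_1},\dots,XB_{A_k}$ are linearly dependent over $\mathbb{C}(t)$ if and only if $R*A^+$ and $R*A^-$ have equal $XB$ for every $\Gamma$-frame $R$. The frame plays the part of the rotors of Tutte \cite{tutte} and Brylawski \cite{bry}, with an alternating group in place of a cyclic one.

\section{The Kernel of $XB$ on Simple Graphs}

We write a graph on $[n]$ as the monomial $\prod a_{ij}$ over its edges $ij$, so that multiplication is the union of edge multisets. Put $b_{ij}=a_{ij}-1$, and for a simple graph $S$ let $b^S=\prod_{ij\in E(S)}b_{ij}$. The $b^S$ form a $\mathbb{Z}$-basis for the span of the simple graphs on $[n]$. With all vertices as terminals, evaluation at a coloring $\kappa$ is multiplicative, and
\begin{equation}\label{eq:b}
b_{ij}(\kappa)=\begin{cases}t_c&\text{if }\kappa(i)=\kappa(j)=c,\\ 0&\text{if }\kappa(i)\ne\kappa(j).\end{cases}
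\end{equation}

\begin{definition}
Define
$$
\ell_{os+}=b_{23}(b_{12}-b_{13}),\qquad
\ell_{move}=b_{12}b_{13}b_{45}b_{46}(b_{23}-b_{56}),\qquad
\ell_{tri}=b_{12}b_{13}(b_{23}-t).
$$
An \emph{extension} of a relation is obtained by renaming its vertices injectively into $[n]$ and multiplying by a graph $G$ on $[n]$. The extension is \emph{simple} if $G$ is simple and uses none of the pairs that occur in the renamed relation. For $\Gamma\le\Sym_n$, a \emph{$\Gamma$-relabelling} is a difference $G-\gamma G$ with $\gamma\in\Gamma$.
\end{definition}

The relation $\ell_{os+}$ is that of \cite{cs}, and $\ell_{tri}$ is a case of \cite[Theorem 13]{cs}.

A \emph{slide} in a simple graph replaces an induced three-vertex path by another path on the same three vertices. Slides are reversible and preserve the vertex sets of the components. The following lemma is known \cite{baird}; we include a short proof.

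\begin{lemma}\label{lem:slide}
Any two connected simple graphs with the same vertex set and the same number of edges are related by a sequence of slides. Moreover, slides can make any given vertex adjacent to all others.
\end{lemma}

\begin{proof}
Fix a vertex $r$. If $r$ is not adjacent to all other vertices, there is an induced path $r,u,v$, and replacing $uv$ by $rv$ raises the degree of $r$. So we may assume that $r$ is adjacent to all other vertices in both graphs.

Let $u,v,w$ be distinct from $r$, with $uv$ an edge and $uw$ a nonedge. Replace $ru$ by $uw$, which is a slide on $\{r,u,w\}$. Then replace $uv$ by $ru$, which is a slide on $\{r,u,v\}$. The net effect is to replace $uv$ by $uw$. Among the pairs avoiding $r$, we can thus exchange the status of any two that share a vertex. These transpositions generate all permutations of the pairs avoiding $r$, because the line graph of a complete graph is connected.
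\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma\le\Sym_n$, and consider linear combinations of simple graphs on $[n]$. In each case below, the $\Gamma$-modular relations are spanned by the $\Gamma$-relabellings of simple graphs together with the simple extensions of the listed relations.
\begin{enumerate}
\item[(a)] For $\EXB$ with coefficients in $\KK$: the relation $\ell_{os+}$.
\item[(b)] For $XB$ with coefficients in $\KK$: the relations $\ell_{os+}$ and $\ell_{move}$.
\item[(c)] For $XB$ with coefficients in $\KK[t]$: the relations $\ell_{os+}$ and $\ell_{tri}$.
\end{enumerate}
In particular, $\Gamma=\Sym_n$ gives the kernel in each case. The trivial group gives all modular relations, with no relabellings needed.
\end{theorem}

\begin{proof}
We work in extended models for (a), and in ordinary models for (b) and (c). By Theorem \ref{thm:char}, $L$ is $\Gamma$-modular if and only if $L^\Gamma=0$ for every $m$. By \eqref{eq:b}, each listed relation vanishes at every coloring. Also $(G-\gamma G)^\Gamma=0$. So the span $M$ of the proposed generators consists of $\Gamma$-modular relations.

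For the converse we compute modulo $M$. Let $\pi(S)$ be the partition of $[n]$ into the components of a simple graph $S$. Define the \emph{type} of $S$ to be
\begin{enumerate}
\item[(a)] $\pi(S)$ together with the number of edges in each block;
\item[(b)] $\pi(S)$ together with the total number of edges;
\item[(c)] $\pi(S)$ alone, where in this case only forests are given a type.
\end{enumerate}
We claim that $b^S\equiv b^{S'}$ whenever $S$ and $S'$ have the same type.

If $S$ and $S'$ differ by a slide, then $b^S-b^{S'}$ is a renamed copy of $\ell_{os+}$ times $b^{S_0}$, where $S_0$ avoids the three pairs involved. This is a combination of simple extensions. Applying Lemma \ref{lem:slide} in each block proves the claim in cases (a) and (c).

In case (b), suppose that the numbers of edges in the blocks do not all agree. Choose a block $B_1$ in which $S$ has more edges than $S'$, and a block $B_2$ in which it has fewer. Then $S|_{B_1}$ is not a tree. After slides it has a vertex adjacent to all others, and so it contains a triangle. The graph $S|_{B_2}$ is connected and not complete, so it contains an induced three-vertex path. Using $\ell_{move}$, we delete an edge of the triangle and complete the path to a triangle. This preserves $\pi(S)$ and brings both edge counts closer to those of $S'$. The claim follows by induction.

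In case (c), if $S$ is not a forest, then slides again produce a triangle, and $\ell_{tri}$ removes one of its edges at the cost of a factor $t$. So every $b^S$ is congruent to a power of $t$ times $b^F$ for a forest $F$.

Now let $L$ be $\Gamma$-modular. Using the claim and the $\Gamma$-relabellings, we have $L\equiv\sum_Oc_O\,b^{S_O}$, where $O$ ranges over the $\Gamma$-orbits of types and $S_O$ has its type in $O$. By \eqref{eq:b}, the function $\kappa\mapsto b^S(\kappa)$ depends only on the type $\tau$ of $S$, and we denote it by $b^\tau$. Taking $m=n$, we obtain
$$
0=L^\Gamma=\sum_O\frac{c_O}{|O|}\sum_{\tau\in O}b^\tau .
$$
Suppose that some $c_O\neq0$. Among the types occurring with a nonzero coefficient, choose one whose partition $\pi$ has the most blocks. Evaluate at a coloring whose color classes are the blocks of $\pi$. A type contributes only if its partition refines $\pi$, and hence equals $\pi$. The types with partition $\pi$ give distinct monomials in the $t_c$ in case (a), and distinct powers of $t$ in case (b). In case (c) there is only one such type, and it gives a power of $t$. In each case the sum is nonzero, a contradiction. Thus $L\in M$.
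\end{proof}

In our notation, the other two relations of \cite{cs} are $\ell_{loop}=b_{11}-t$ and $\ell_{multi}=b_{12}(b_{12}-t)$. Their kernel theorem is the case $\KK=\mathbb{C}$, $\Gamma=\Sym_n$ of the following.

\begin{cor}
Among $\KK[t]$-linear combinations of arbitrary graphs on $[n]$, the $\Gamma$-modular relations for $XB$ are spanned by the $\Gamma$-relabellings and the extensions of $\ell_{loop}$, $\ell_{multi}$ and $\ell_{os+}$.
\end{cor}

\begin{proof}
The relations $\ell_{loop}$ and $\ell_{multi}$ vanish at every coloring in an ordinary model, and they reduce any graph to a combination of simple graphs. Now apply Theorem \ref{thm:main}(c). The relation $\ell_{tri}$ is not needed, since
$$
\ell_{tri}=b_{13}\,\ell_{multi}-b_{12}\cdot b_{13}(b_{12}-b_{23})
$$
and $b_{13}(b_{12}-b_{23})$ is a renamed copy of $\ell_{os+}$.
\end{proof}

\section{The Two-Term Elements of the Kernel}

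By Theorem \ref{thm:main}, a difference $G-H\in Ker(XB)$ of simple graphs requires $\ell_{move}$ exactly when $\EXB_G\ne\EXB_H$. We first show that this occurs.

\begin{theorem}\label{thm:24}
There are connected simple graphs $G$ and $H$ with $24$ vertices and $60$ edges such that $XB_G=XB_H$, while $Z(G)\ne Z(H)$ in both the extended and the loopy model with two colors. In particular, $\EXB_G\ne\EXB_H$.
\end{theorem}

\begin{proof}
In Definition \ref{def:slots} take $T_0=[3]$, $\Gamma_0=\Sym_3$ and $k=4$. Let $A_i$ be a simple graph on $[3]$ with $i-1$ edges. The frame $R$ consists of the twelve terminals and twelve vertices $v_{ij}$, for distinct $i,j\in[4]$. We join $v_{ij}$ to the three terminals in slot $i$, to $v_{ji}$, and to $v_{jh}$ whenever $(i,j,h,l)$ is an even permutation of $[4]$. The edges of the last kind form the four triangles
$$
v_{12}v_{23}v_{31},\qquad v_{13}v_{34}v_{41},\qquad v_{14}v_{42}v_{21},\qquad v_{24}v_{43}v_{32}.
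$$
So $R$ is a connected $\Gamma$-frame with $54$ edges. Let $G=R*A^+$ and $H=R*A^-$.

For a coloring $\kappa$ of one slot,
$$
A_i^{\Gamma_0}(\kappa)=\begin{cases}
1&\text{if the three colors are distinct},\\
1+\frac{i-1}3\,t_c&\text{if the color $c$ is used exactly twice},\\
(1+t_c)^{i-1}&\text{if the color $c$ is used three times}.
\end{cases}
$$
In an ordinary model these four functions depend only on the number of colors used, so they are linearly dependent. Hence $XB_G=XB_H$ by Corollary \ref{cor:det}.

Now let $m=2$. Let $n_j$ be the number of terminals of color $1$ in slot $j$, and write $R(n_1,\dots,n_4)$ for $R(\kappa)$. The determinant in \eqref{eq:det} vanishes unless $(n_1,\dots,n_4)$ is a permutation of $(3,2,1,0)$. Each such permutation arises from nine colorings. For $(3,2,1,0)$ itself, taking successive differences of rows turns the determinant into
$$
\begin{vmatrix}1&1&1&1\\ t_1&t_1/3&t_2/3&t_2\\ t_1^2&0&0&t_2^2\\ t_1^3&0&0&t_2^3\end{vmatrix}
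=\tfrac13\,t_1^2t_2^2(t_1-t_2)^2 .
$$
Therefore
\begin{equation}\label{eq:24}
Z(G)-Z(H)=3x_1^6x_2^6\,t_1^2t_2^2(t_1-t_2)^2\,\big(R(3,2,1,0)-R(3,1,2,0)\big).
\end{equation}
We show that the last factor is nonzero even when $t_1=t_2=t$ and $x_1=x_2=(1+t)/t$. This suffices for both models.

Under this substitution, $R(n_1,\dots,n_4)/x_1^{12}$ is a polynomial in $t$ whose degree is the largest possible number of monochromatic edges of $R$. Encode the colors $1$ and $2$ as signs $+1$ and $-1$. The number of monochromatic edges is then $(54+\mathcal E)/2$, where $\mathcal E$ is the sum over all edges of the product of the signs of their ends. The signs in the four slots sum to $3,\epsilon,-\epsilon,-3$, with $\epsilon=1$ for $(3,2,1,0)$ and $\epsilon=-1$ for $(3,1,2,0)$.

Let $s_{ij}$ be the sign of $v_{ij}$. Each $v_{ij}$ has only three neighbors outside its slot. So in maximizing $\mathcal E$ we may assume that $s_{1j}=1$ and $s_{4j}=-1$ for all $j$. Then
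$$
\mathcal E=15+(1+\epsilon)(s_{21}+s_{23}-s_{32}-s_{34})+(2-\epsilon)(s_{31}-s_{24})+s_{31}s_{23}+s_{23}s_{32}+s_{32}s_{24}.
$$
For $\epsilon=1$, the choice $s_{2 1}=s_{23}=s_{31}=1$ and $s_{32}=s_{34}=s_{24}=-1$ gives $\mathcal E=26$. For $\epsilon=-1$, we have $\mathcal E\le15+6+3=24$. The two degrees differ, so \eqref{eq:24} is nonzero.
\end{proof}

On forests $XB$ determines $\EXB$, because in \eqref{eq:subset} the number of vertices of a component determines its number of edges. We show next that no finite girth has this effect. Pairs of large girth with equal $XB$ were first constructed in \cite{acsz}.

\begin{definition}
For $k\ge3$ and even $g\ge4$, the graph $R_{k,g}$ has terminal set $[k]$ and a vertex $w_\sigma$ for each $\sigma\in\Alt_k$. For each $\sigma$ and each $j\in[k]$, we join $w_\sigma$ to the terminal $\sigma(j)$ by $2^j+1$ paths of length $g$, all with new internal vertices.
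\end{definition}

This is a connected bipartite $\Alt_k$-frame of girth $2g$.

\begin{theorem}\label{thm:girth}
For every even $g\ge4$ there are connected bipartite graphs $G$ and $H$ of girth $g$ with $XB_G=XB_H$ and $\EXB_G\ne\EXB_H$.
\end{theorem}

\begin{proof}
Let $T_0$ be a single vertex and $k=g+1$. For $i\le g$ let $A_i$ be a path with $i-1$ edges whose terminal is an end, and let $A_k$ be a cycle of length $g$. Put $G=R_{k,g}*A^+$ and $H=R_{k,g}*A^-$. In an ordinary model, all $g+1$ functions $A_i(c)$ are polynomials in $z_c$ of degree at most $g-1$. They are therefore dependent, and $XB_G=XB_H$.

Now take the extended model with $m=k$. Only bijections $\kappa$ contribute to \eqref{eq:det}, so
$$
Z(G)-Z(H)=x_1\cdots x_k\,D\,\Big(\prod_{\rho\text{ even}}f(\rho)-\prod_{\rho\text{ odd}}f(\rho)\Big).
$$
Here $D=\det(A_i(c))_{i,c}$, the permutation $\rho$ ranges over $\Sym_k$, and
$$
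f(\rho)=\sum_{d=1}^k x_d\prod_{j=1}^kP(d,\rho(j))^{2^j+1},
$$
where $P(d,c)$ is the value of a path of length $g$ whose ends are terminals colored $d$ and $c$. Row operations turn column $c$ of $D$ into $(1,z_c,\dots,z_c^{g-1},t_cz_c^{g-1})$. The $z_c$ and $t_c$ are algebraically independent, and in these variables the coefficient of $t_k$ is $z_k^{g-1}$ times a Vandermonde determinant. So $D\ne0$.

It remains to show that the two products differ, and for this we may specialize. Put $x_c=1/t_c$ and $\theta=\sum_c1/t_c$. In the expansion \eqref{eq:subset} of $P(d,c)$, the full edge set contributes $t_c\delta_{cd}$, and a set omitting $r\ge1$ edges contributes $\theta^{r-1}$. Hence
$$
P(d,c)=\beta+t_c\delta_{cd},\qquad\text{where }\beta=\sum_{r=1}^g\binom gr\theta^{r-1}.
$$
Now put $t_c=y^{2^{k-c}}$ and let $y\to\infty$, so that $\beta\to g$. The term $d=\rho(j)$ of $f(\rho)$ is positive and has order $t_{\rho(j)}^{2^j}$. So $f(\rho)$ has order $y^{2^{k+\mu(\rho)}}$, where $\mu(\rho)=\max_j(j-\rho(j))\ge0$.

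The sum of $\sgn(\rho)$ over all $\rho$ with $\mu(\rho)\le s$ is the determinant of the $0/1$ matrix with ones in the positions $(j,d)$ satisfying $j-d\le s$. For $s=0$ this matrix is unitriangular, and for $s\ge1$ its first two rows are equal. Thus the signed number of permutations with $\mu=0$ is $1$, with $\mu=1$ it is $-1$, and with any larger value it is $0$. Hence $\sum_\rho\sgn(\rho)2^{\mu(\rho)}=-1$, and the two products have different orders of growth.
\end{proof}

\begin{cor}\label{cor:sharp}
There are simple graphs $G$ and $H$ with $XB_G=XB_H$ such that $G-H$ is not a $\mathbb{C}$-linear combination of
\begin{enumerate}
\item[(a)] relabellings and extensions of modular relations for $XB$ that have constant coefficients and involve simple graphs on at most five vertices; nor of
\item[(b)] relabellings of simple graphs and simple extensions of $\ell_{move}$.
\end{enumerate}
So in Theorem \ref{thm:main}(b) neither relation can be omitted and six vertices are necessary, even for two-term elements of the kernel.
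\end{cor}

\begin{proof}
Take the graphs of Theorem \ref{thm:girth}. By Theorem \ref{thm:main}(b) for the trivial group, each modular relation in (a) is a combination of extensions of $\ell_{os+}$, since $\ell_{move}$ does not fit on five vertices. So everything in (a) lies in $Ker(\EXB)$, while $G-H$ does not.

For (b), define a linear functional by sending $b^S$ to $1$ if $S\cong G$ and to $0$ otherwise. It vanishes on relabellings. It vanishes on simple extensions of $\ell_{move}$, because every $S$ occurring in one contains a triangle. Since $H=\sum_{S\subseteq H}b^S$, and $G$ and $H$ are nonisomorphic with equally many edges, the functional takes the value $0$ on $H$ and $1$ on $G$.
\end{proof}

One might hope to replace linear combinations by a finite list of moves that turn one graph into another. By \cite[Corollary 7]{cs}, such a move must impose some condition on the rest of the graph. The next theorem shows that no finite list suffices, whatever the conditions may be.

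\begin{theorem}\label{thm:moves}
For every $s\ge1$ there are nonisomorphic simple graphs $G$ and $H$ with $XB_G=XB_H$ and the following property. If $G'\ne G$ is a simple graph obtained from $G$ by adding or deleting at most $s$ edges in total, then $X_{G'}\ne X_G$.
\end{theorem}

\begin{proof}
Let $N=2s+1$. For a simple graph $B$, form $B[K_N]$ by replacing each vertex with a clique of size $N$, called a \emph{cloud}, and each edge with all edges between the two clouds.

Choose $n\ge4$ so large that $k=2^{n-2}>N^N(nN)^N$. There are $k$ pairwise nonisomorphic rooted trees $F_1,\dots,F_k$ on $n$ vertices, since every composition of $n-1$ occurs as the list of numbers of vertices at depths $1,2,\dots$. Let $B^\pm=R_{k,4}*F^\pm$, with the roots as terminals. These graphs are connected and triangle-free.

\emph{The graphs $B^+[K_N]$ and $B^-[K_N]$ have equal $XB$.} Let $A_i=F_i[K_N]$, let $T_0$ be the cloud of the root, and let $\Gamma_0$ be trivial. By \eqref{eq:subset}, in an ordinary model each $A_i(\kappa)$ is an $\FF$-linear combination of the functions
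$$
\kappa\longmapsto \delta_\pi(\kappa)\prod_{u\in T_0}x_{\kappa(u)}^{d_u}\qquad(0\le d_u<nN).
$$
Here $\pi$ is a partition of $T_0$, and $\delta_\pi(\kappa)$ is $1$ if $\kappa$ is constant on each block and $0$ otherwise. There are at most $N^N(nN)^N<k$ such functions, so the $A_i$ are dependent. Apply Corollary \ref{cor:det} to the frame obtained from $R_{k,4}[K_N]$ by deleting the edges inside the $k$ terminal clouds.

\emph{They are not isomorphic.} The clouds are the classes of vertices with equal closed neighborhoods, so an isomorphism would induce an isomorphism $\phi:B^+\to B^-$. Repeatedly deleting leaves from either graph gives $R_{k,4}$, so $\phi$ restricts to an automorphism of $R_{k,4}$. It preserves the set of terminals, as these are the vertices that carry trees. Since the $F_i$ are pairwise nonisomorphic, $\phi$ acts on the terminals as the transposition $(1\,2)$. On the other hand, $\phi(w_{\mathrm{id}})=w_\sigma$ for some $\sigma\in\Alt_k$, because the $w_\sigma$ are the only nonterminal vertices of $R_{k,4}$ of degree greater than two. Counting paths to each terminal shows that $\phi$ acts on the terminals as $\sigma$, a contradiction.

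\emph{Small changes destroy large cliques.} Let $J=B^+[K_N]$. Let $J'\ne J$ have as many edges as $J$ and differ from it in at most $s$ pairs. Let $C$ be a clique of size $2N$ in $J'$. Removing at most $s$ vertices from $C$ leaves a clique of $J$. As $B^+$ is triangle-free, this clique lies in two adjacent clouds, and it has at least $N-s>s$ vertices in each. Any vertex outside these two clouds has no neighbors in $J$ in one of them, so it cannot belong to $C$ unless more than $s$ edges were added. Thus $C$ is the union of the two clouds, and is a clique of $J$. Now $J'$ lacks some edge of $J$, and every edge of $J$ lies in a clique of size $2N$. So $J'$ has fewer such cliques than $J$.

Finally, let $G$ and $H$ be the complements of $B^+[K_N]$ and $B^-[K_N]$. They are nonisomorphic and have equal $XB$. Any $G'$ as in the statement differs from $G$ in its number of stable sets of size $2$ or of size $2N$, and so $X_{G'}\ne X_G$.
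\end{proof}

\section{The Loopy Polynomial}

The loopy polynomial $\LL_G\in\mathbb{Z}[t,y_0,y_1,\dots]$ of \cite{loopy} is multiplicative over disjoint unions and equals $y_j$ on a single vertex with $j$ loops. For every nonloop edge $e$ it satisfies
$$
\LL_G=\LL_{G/e}+t\,\LL_{G-e},
$$
where $G/e$ is formed by identifying the ends of $e$ and \emph{keeping $e$ as a loop}. The conjecture of \cite{loopy} is that for simple graphs $\LL_G=\LL_H$ if and only if $U_G=U_H$, or equivalently $XB_G=XB_H$.

\begin{lemma}\label{lem:loopy}
Two graphs with the same number of edges have equal loopy polynomials if and only if they have equal $Z$ in every loopy model.
\end{lemma}

\begin{proof}
Fix a loopy model and a nonloop edge $e$. In $Z(G)-Z(G-e)$ only colorings giving both ends of $e$ a common color $c$ survive. The two ends and $e$ then contribute $x_c^2t_c=x_c(1+t_c)$, which is the weight of one vertex with a loop. So $Z(G)=Z(G/e)+Z(G-e)$. As $Z$ is multiplicative, it follows that
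$$
Z(G)=\LL_G(1,\xi_0,\xi_1,\dots),\qquad\text{where }\xi_j=\sum_{c=1}^mh_j(t_c)\text{ and }h_j(u)=\frac{(1+u)^{j+1}}u .
$$
This proves one direction.

The functions $1,h_0,h_1,\dots$ are linearly independent, and hence so are the derivatives $h_0',h_1',\dots$. The Jacobian $\det(h_j'(t_c))$ of $\xi_0,\dots,\xi_{m-1}$ is therefore nonzero, and these elements are algebraically independent. So for large $m$ the value $Z(G)$ determines $\LL_G(1,y_0,y_1,\dots)$. By the recurrence, $\LL_G$ is homogeneous of degree $|E(G)|$ when $\deg t=1$ and $\deg y_j=j$, and this recovers the powers of $t$.
\end{proof}

\begin{theorem}\label{thm:loopy}
There are connected simple graphs with equal $XB$ and different loopy polynomials. There are also connected simple graphs with equal loopy polynomials and different $XB$.
\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{thm:24} and Lemma \ref{lem:loopy}.

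For the second, let $T_0=[3]$ and let $\Gamma_0$ be trivial. For $j=0,1,2$, let $E_j$ be the $T_0$-graph consisting of the three terminals and a path with $j$ edges that starts at terminal $1$ and otherwise uses new vertices. Multiplication by $a_{uv}$ will mean adding the edge $uv$. We apply Corollary \ref{cor:det} to the twelve simple graphs
$$
JE_0,\qquad J\,a_{23}E_1,\qquad JE_2,\qquad\text{where }J\in\{1,\ a_{12},\ a_{13},\ a_{12}a_{13}\}.
$$

The value of $E_j$ depends only on $c=\kappa(1)$. Summing over the color of the neighbor of terminal $1$ gives
$$
E_2(c)=p+z_cE_1(c),\qquad\text{where }p=\sum_dx_dE_1(d).
$$
In a loopy model $z_c=1+t_c$. If $b_{12}b_{13}$ is nonzero at $\kappa$, then all three terminals have color $c$, and so $a_{23}(\kappa)=z_c$. Therefore
$$
b_{12}b_{13}\,(E_2-pE_0-a_{23}E_1)
$$
vanishes at every $\kappa$. So the twelve functions are dependent in every loopy model.

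In the ordinary model with three colors they are independent. Indeed, suppose that $f_0E_0+f_1a_{23}E_1+f_2E_2$ vanishes at every coloring, where each $f_i$ is an $\FF$-linear combination of the four graphs $J$. Composing $\kappa$ with a permutation of the colors does not change $f_i(\kappa)$ or $a_{23}(\kappa)\ne0$, but it lets $z_{\kappa(1)}$ take three distinct values. Since $E_j$ is monic of degree $j$ in $z_{\kappa(1)}$, we get $f_i(\kappa)=0$ for all $i$ and $\kappa$. The pair $(a_{12}(\kappa),a_{13}(\kappa))$ takes all four values in $\{1,1+t\}^2$, so every coefficient of every $f_i$ is zero.

Corollary \ref{cor:det} now gives a frame $R$ such that the connected simple graphs $R*A^+$ and $R*A^-$ have different $XB$, but equal $Z$ in every loopy model. They have the same number of edges, so Lemma \ref{lem:loopy} completes the proof.
\end{proof}

The second pair also has different $\EXB$. This gives a negative answer to another question of \cite{loopy}, namely whether $\LL_G$ determines the extended $U$-polynomial of a loopless graph.

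We have not determined the smallest examples. By the computations of \cite{loopy} and Theorem \ref{thm:24}, the least order of two simple graphs with equal $XB$ and different loopy polynomials lies between $12$ and $24$.

\end{document}
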